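\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\n}{\mathtt{n}^-}

\title{Williams' path decomposition for self-similar\\ Markov processes in $\R^d$, without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
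Williams showed how to assemble a Brownian motion with drift from its minimum and two conditioned paths. Kyprianou, Motala and Rivero extended this to a transient self-similar Markov process (ssMp) in $\R^d$, cut at its point of closest reach to the origin. Their proof reverses time in the underlying Markov additive process (MAP), and uses Markov renewal theory and an extension of Silverstein's duality identity. We give a short proof that runs forwards in time. Until the closest point has been reached, it is also the closest point of the remaining path, so the Markov property identifies the first piece as a Doob transform. The same observation constructs that transform and shows that it is a limit of conditionings. The hypotheses on duality, on recurrence of the modulator and on potential densities of the MAP are no longer needed.

\medskip
\noindent{\bf Key words:} Self-similar Markov processes, path decompositions, Doob $h$-transforms.

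\noindent{\bf Mathematics Subject Classification:} 60G18, 60G17, 60J25.
\end{abstract}

\section{Introduction}

This article gives a direct proof of the decomposition of a self-similar Markov process at its radial minimum.

\smallskip

The prototype is due to Williams \cite{Williams}. To obtain a Brownian motion with drift $\mu>0$, one runs a Brownian motion with drift $-\mu$ down to an independent exponential depth, and continues with the original process conditioned to stay above that level. Millar \cite{Millar} proved for general Markov processes that the paths before and after a minimum are conditionally independent. The two pieces have been studied for L\'evy processes \cite{Chaumont}, for positive ssMps \cite{CR} and for MAPs with a finite modulator \cite{Ivanovs}. The relevant conditionings of isotropic stable processes are in \cite{KPS}. The result for a general ssMp in $\R^d$ is Theorem~2 of Kyprianou, Motala and Rivero \cite{KMR}, and theirs is the only proof we know of in this generality.

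\smallskip

Most of the work in \cite{KMR} concerns the path before the minimum. This path is reversed into an excursion of a dual MAP, a limit is taken with the Markov renewal theorem, the limit is evaluated by a version of Silverstein's identity proved for the purpose, and the result is reversed again. Harmonicity of the function in the Doob transform is derived separately, from Hunt's switching identity.

\smallskip

We replace these steps by one identity. Let $X^*$ be the point of closest reach, $G$ the time at which it is reached, and $h(x,z)m(\dd z)$ its law under $\P_x$. The event $\{t<G\}$ occurs when the path after time $t$ gets closer to the origin than the path before it. In that case $X^*$ is the closest point of the path after $t$. So for $A$ in the past of $t$, the Markov property gives
\[
\P_x(A,\,t<G,\,X^*\in\dd z)=\E_x\Big[h(X_t,z);\,A,\ \inf_{s\le t}\norm{X_s}>\norm z\Big]\,m(\dd z).
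\]
Division by $h(x,z)m(\dd z)$ produces the required Doob transform.

\smallskip

The tools are classical. Reading a conditional law from a conditional density goes back to Doob \cite{Doob}, and underlies both Markov bridges \cite{FPY} and initial enlargement of filtrations \cite{Jacod}. For other proofs of Williams' one-dimensional decompositions, see Jeulin \cite{Jeulin} and Bruss and Yor \cite{BY}. Kersting and Memi\c{s}o\u{g}lu \cite{KM} decompose Markov chains at the extremum of a harmonic function, and they too apply the Markov property on the event that the extremum is still to come. Our treatment of the path \emph{after} the minimum is the usual last exit argument, as in \cite[Section 5]{KMR} and, for diffusions, Fitzsimmons \cite[Theorem (4.8)]{Fitz}. The contribution here is the treatment of the path before the minimum, in Sections~\ref{s:before} and~\ref{s:cond}.

\section{Main assumptions}

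\subsection{Self-similar Markov processes}

Let $\s$ be a locally compact subset of $\mathbb S^{d-1}$ and put $\h=\{\e^y\theta:y\in\R,\ \theta\in\s\}$. Let $X$ be the coordinate process on the Polish space $\mathbb D$ of c\`adl\`ag paths in $\h\cup\{\partial\}$, where $\partial$ is an isolated cemetery state, entered at the lifetime $\mathtt k$. We write $(\F_t)$ for the natural filtration made right-continuous, $\kappa_t$ for the operator that kills a path at time $t$, and $\sigma_t$ for the shift. A Markov family $(\P_x,x\in\h)$ is a ssMp of index $\alpha>0$ if, for each $c>0$, the process $(cX_{c^{-\alpha}t})_{t\ge0}$ has law $\P_{cx}$ under $\P_x$.

\subsection{MAPs and the Lamperti--Kiu representation}

A MAP is a c\`adl\`ag Markov process $(\xi,\Theta)$ on $\R\times\s$ whose laws $\bP_{y,\theta}$ commute with translations of the ordinate $\xi$. For a path with lifetime $\zeta\le\infty$, set
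\[
\Lambda(\xi,\Theta)_t=\e^{\xi_{\varphi(t)}}\Theta_{\varphi(t)},\qquad 0\le t<\int_0^\zeta\e^{\alpha\xi_u}\dd u,
\]
where $\varphi$ is the inverse of the clock $s\mapsto\int_0^s\e^{\alpha\xi_u}\dd u$. In the Lamperti--Kiu representation, $\P_x$ is the law of $\Lambda(\xi,\Theta)$ for a MAP issued from $(\log\norm x,\arg x)$, where $\arg x=x/\norm x$. The clock is additive, continuous and strictly increasing, so $\Lambda$ commutes with cutting a path in two.

\begin{assumption}\label{a1}
The modulator $\Theta$ is a Hunt process and $\xi$ is quasi-left-continuous.
\end{assumption}

This is the standard setting of \cite{Cinlar,KRSY}. In it $(\xi,\Theta)$ is strong Markov, and hence so is its time change $X$.

\subsection{MAP excursions from the minimum}

\begin{assumption}\label{a2}
For every $\theta\in\s$, $\inf\{t>0:\xi_t<0\}=0$ holds $\bP_{0,\theta}$-almost surely.
\end{assumption}

\begin{assumption}\label{a3}
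For every $\theta\in\s$, $\bP_{0,\theta}$-almost surely, the MAP is never killed and $\xi_t\to\infty$.
\end{assumption}

The decomposition is stated in terms of the following objects. Let $\underline\xi_t=\inf_{s\le t}\xi_s$, and let $\Gamma$ be the set of left endpoints of the intervals contiguous to the closure of $\{t:\xi_t=\underline\xi_t\}$. Such an interval $(g,g+\zeta)$ carries the excursion $e^g=(\xi_{g+s}-\underline\xi_g,\Theta_{g+s})_{0\le s<\zeta}$. A generic excursion is written $(\epsilon,\Theta^\epsilon)$; we allow it to begin with a jump.

As in \cite{KMR}, we fix an exit system $(\underline L,\n)$; see Maisonneuve \cite[Theorems (4.1) and (5.1)]{Maisonneuve} and also \cite{KaspiM,KRSY}. Thus $\underline L$ is a continuous local time at the minimum and $(\n_\theta,\theta\in\s)$ is a kernel of excursion measures. They satisfy the \emph{last exit formula}
\begin{equation}\label{exit}
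\bE_{y,\theta}\Big[\sum_{g\in\Gamma}Z_g\,F(e^g)\Big]=\bE_{y,\theta}\Big[\int_0^\infty Z_s\,\n_{\Theta_s}(F)\,\dd\underline L_s\Big]
\end{equation}
for predictable $Z\ge0$ and measurable $F\ge0$. At positive times, the excursion under $\n_\theta$ is strong Markov, with the transitions of the MAP killed when its ordinate reaches $(-\infty,0]$. The descending ladder potential, weighted by the rate of infinite excursions, is
\[
\mathtt U^-_\theta(\dd y,\dd\beta)=\bE_{0,\theta}\Big[\int_0^\infty\one{-\xi_s\in\dd y,\ \Theta_s\in\dd\beta}\,\dd\underline L_s\Big]\,\n_\beta(\zeta=\infty),\qquad y\ge0,\ \beta\in\s.
\]

\subsection{Absolute continuity}

\begin{assumption}\label{a4}
For some measure $\Xi$ on $\s$ and every $\theta\in\s$,
\[
\mathtt U^-_\theta(\dd y,\dd\beta)=\mathtt u^-_\theta(y,\beta)\,\dd y\,\Xi(\dd\beta),
\]
where $\mathtt u^-_\theta:(0,\infty)\times\s\to[0,\infty)$ is continuous.
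\end{assumption}

We may take $\Xi$ to be $\sigma$-finite. Indeed, $\mathtt U^-_\theta$ is a probability measure by Lemma~\ref{l:after}, whose proof does not use Assumption~\ref{a4}. By continuity, every $\mathtt u^-_\theta(y,\cdot)$ therefore vanishes off the open set on which $\Xi$ is locally finite, and we can restrict $\Xi$ to that set.

Assumptions \ref{a1}, \ref{a2}, \ref{a3} and \ref{a4} are contained in Assumptions 1, 3, 4 and 8 of \cite{KMR}, respectively. We do not use Assumptions 2, 5 and 6 of that paper, or an invariant law for $\Theta$.

\section{Main results}

Write
\[
I_t=\inf_{s\le t}\norm{X_s},\qquad T_r=\inf\{t>0:\norm{X_t}<r\},\qquad G=\sup\{t\ge0:\norm{X_t}=I_t\},
\]
and call $X^*=X_{G-}$ the point of closest reach. Its law will turn out to be the measure $\nu_x$ given by
\begin{equation}\label{nu}
\int f\,\dd\nu_x=\int_{[0,\infty)\times\s}f(\norm x\e^{-y}\beta)\,\mathtt U^-_{\arg x}(\dd y,\dd\beta).
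\end{equation}
Let $m$ be the image of $\dd y\,\Xi(\dd\beta)$ on $\R\times\s$ under $(y,\beta)\mapsto\e^y\beta$, and let $\h_0$ be its support. Note that $m$ charges no sphere centred at the origin. Assumption~\ref{a4} says that
\begin{equation}\label{h}
\nu_x(\dd z)=h(x,z)\,m(\dd z),\qquad h(x,z):=\mathtt u^-_{\arg x}\Big(\log\frac{\norm x}{\norm z},\arg z\Big)\one{\norm z<\norm x}.
\end{equation}
In the notation of \cite{KMR}, $h(x,z)$ is $\mathtt H^\downarrow(x/\norm z;\{\arg z\})$. For $z\in\h_0$ with $\norm z<\norm x$, it is the limit of $\nu_x(B)/m(B)$ as the ball $B$ shrinks to its centre $z$. Hence $h$ is jointly measurable on $\h\times\h_0$.

\smallskip

The first piece of the decomposition is the ssMp conditioned to approach $z$ continuously from outside the ball of radius $\norm z$.

\begin{theorem}\label{t:cond}
Let Assumptions \ref{a1}--\ref{a4} hold and fix $x\in\h$. For $\nu_x$-almost every $z$ there is a unique probability measure $\P^{\downarrow,z}_x$ on $\mathbb D$ such that
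\begin{equation}\label{doob}
\P^{\downarrow,z}_x(A,\,t<\mathtt k)=\E_x\Big[\frac{h(X_t,z)}{h(x,z)};\,A,\,t<T_{\norm z}\Big]\qquad\text{for all }t\ge0,\ A\in\F_t.
\end{equation}
Under this law, $\mathtt k<\infty$, $\norm{X_t}>\norm z$ for $t<\mathtt k$, and $X_{\mathtt k-}=z$. Moreover, for all $r>\norm z$, $t\ge0$ and $A\in\F_t$,
\begin{equation}\label{limit}
\P^{\downarrow,z}_x(A,\,t<T_r)=\lim_{\varepsilon\to0}\P_x\big(A,\,t<T_r\,\big|\,\norm{X^*-z}<\varepsilon\big).
\end{equation}
\end{theorem}

The target $z$ will be sampled from $\nu_x$, so the decomposition involves $\P^{\downarrow,z}_x$ only for almost every $z$. We make no claim about the exceptional targets.

\smallskip

The second piece is the ssMp issued from $z=\e^y\theta$ and conditioned to stay out of the same ball. When $0<\n_\theta(\zeta=\infty)<\infty$, define
\begin{equation}\label{up}
\P^\uparrow_z:=\text{the law of }Y=\Lambda(y+\epsilon,\Theta^\epsilon)\text{ under }\n_\theta(\,\cdot\mid\zeta=\infty).
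\end{equation}
To recover the description by an entrance law given in \cite{KMR}, put $\mathtt H^\uparrow(w)=\P_w(T_1=\infty)$ and apply the strong Markov property of $\n_\theta$ at $\varphi(t)$, for $t>0$. This gives
\[
\E^\uparrow_z[f(X_t)]=\frac{\n_\theta\big(f(Y_t)\,\mathtt H^\uparrow(\e^{-y}Y_t);\,\varphi(t)<\zeta\big)}{\n_\theta(\zeta=\infty)},
\]
and shows that, given $\F_t$, the path continues with law $\P_{X_t}(\,\cdot\mid T_{\norm z}=\infty)$. It does not matter here whether the open or the closed ball is avoided, because $I_\infty$ has no atoms, by Lemmas~\ref{l:path} and~\ref{l:after} and \eqref{h}.

\begin{theorem}[Williams' path decomposition]\label{t:W}
Let Assumptions \ref{a1}--\ref{a4} hold and fix $x\in\h$. Sample $z$ from $\nu_x$ and, given $z$, take independent paths with laws $\P^{\downarrow,z}_x$ and $\P^\uparrow_z$. Their concatenation has law $\P_x$. More precisely, for measurable $\Phi,f,\Psi\ge0$,
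\begin{equation}\label{W}
\E_x\big[\Phi(\kappa_GX)\,f(X^*)\,\Psi(\sigma_GX)\big]=\int\E^{\downarrow,z}_x[\Phi]\,f(z)\,\E^\uparrow_z[\Psi]\,\nu_x(\dd z).
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem 2 of \cite{KMR}. Three conventions differ from those printed there.

(i) In \cite{KMR}, $X^*$ is the position at the last time when $\norm{X_t}=I_\infty$. If such a time exists, then it equals $G$ and $X_G=X_{G-}$, by \eqref{unique} and Lemma~\ref{l:path}. It need not exist, for example when $\xi$ is a compound Poisson subordinator minus a drift. The left limit covers both cases.

(ii) The clock in \eqref{up} is that of $y+\epsilon$ rather than of $\epsilon$, as scaling requires.

(iii) The cut-off in \eqref{limit} is at a radius $r>\norm z$. With $T_{\norm z}$ in place of $T_r$, the right-hand side would be at least $1/2$ for all $t$ when $d=1$, whereas \eqref{doob} tends to $0$ as $t\to\infty$. The law \eqref{doob} is the one used in the decomposition in \cite{KMR}.
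\end{remark}

Section~\ref{s:calc} treats the two sides of the minimum and proves Theorem~\ref{t:cond}. Section~\ref{s:W} deduces Theorem~\ref{t:W}, and Section~\ref{s:ex} gives two examples.

\section{Calculations at the minimum}\label{s:calc}

\subsection{The minimum and the final excursion}

\begin{lemma}\label{l:path}
For every $x\in\h$, $\P_x$-almost surely, $0<G<\infty$ and $\norm{X^*}=I_G=I_\infty$. If $\norm{X_G}=I_\infty$, then $X_G=X^*$.
\end{lemma}

\begin{proof}
Assumption~\ref{a3} gives $G<\infty$, and Assumption~\ref{a2} gives $I_\infty<\norm x$. For $I_\infty<r<\norm x$ we have $\norm{X_{T_r}}=I_{T_r}\le r$, so $0<T_r\le G$. Hence $G>0$ and $I_G=I_\infty$. By the definition of $G$, at least one of $\norm{X_G}$ and $\norm{X_{G-}}$ equals $I_G$. The jump times of $X$ are covered by countably many stopping times, and at each of these the radius exceeds $I_\infty$, by the strong Markov property and Assumption~\ref{a2}. So if $\norm{X_G}=I_\infty$, then $X_G=X_{G-}$.
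\end{proof}

\begin{lemma}\label{l:after}
For every $x\in\h$, the law of $X^*$ under $\P_x$ is $\nu_x$, and the conditional law of $\sigma_GX$ given $\kappa_GX$ is $\P^\uparrow_{X^*}$.
\end{lemma}

\begin{proof}
Write $\bE=\bE_{\log\norm x,\arg x}$ and $q(\theta)=\n_\theta(\zeta=\infty)$. The MAP has exactly one infinite excursion, which starts at $\gamma=\varphi(G)$. Since $\underline L$ is continuous, values and left limits are interchangeable in integrals against $\dd\underline L$. So \eqref{exit} gives
\begin{equation}\label{final}
\bE[Z_\gamma F(e^\gamma)]=\bE\Big[\int_0^\infty Z_s\,\n_{\Theta_{s-}}(F;\zeta=\infty)\,\dd\underline L_s\Big].
\end{equation}
First take $F=1$. The choice $Z_s=f(\e^{\xi_{s-}}\Theta_{s-})$ shows that $X^*$ has law $\nu_x$. The choices $Z=1$ and then $Z_s=\one{q(\Theta_{s-})\in\{0,\infty\}}$ show that $0<q(\Theta_{\gamma-})<\infty$ almost surely, so $\P^\uparrow_{X^*}$ is defined.

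The right-hand side of \eqref{final} is unchanged when $(Z_s,F)$ is replaced by $(Z_s\,\n_{\Theta_{s-}}(F\mid\zeta=\infty),1)$. Therefore
\[
\bE[Z_\gamma F(e^\gamma)]=\bE\big[Z_\gamma\,\n_{\Theta_{\gamma-}}(F\mid\zeta=\infty)\big].
\]
Any measurable functional of the path killed at $s$ is a predictable process in $s$. So, given $\kappa_\gamma(\xi,\Theta)$, the excursion $e^\gamma=(\epsilon,\Theta^\epsilon)$ has law $\n_{\arg X^*}(\,\cdot\mid\zeta=\infty)$. By Lemma~\ref{l:path}, $\underline\xi_\gamma=\log\norm{X^*}$. The claim follows, because $\kappa_GX=\Lambda(\kappa_\gamma(\xi,\Theta))$ and $\sigma_GX=\Lambda(\underline\xi_\gamma+\epsilon,\Theta^\epsilon)$.
\end{proof}

\subsection{The Markov property before the minimum}\label{s:before}

For $z\in\h_0$, set
\[
M^z_t=h(X_t,z)\one{\norm z<I_t},\qquad M^z_\infty=0.
\]
As a function of $z$, this is continuous on the open set $\{\norm z<I_t\}$ and zero elsewhere. It is therefore lower semicontinuous.

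\begin{lemma}\label{l:key}
For every $x\in\h$, every stopping time $S$ and every $A\in\F_S$,
\begin{equation}\label{key}
\P_x(A,\,S<G,\,X^*\in\dd z)=\E_x[M^z_S;A]\,m(\dd z).
\end{equation}
Moreover,
\begin{equation}\label{super}
\E_x[M^z_S]\le h(x,z)\qquad\text{for every }z\in\h_0,
\end{equation}
and, $\P_x$-almost surely,
\begin{equation}\label{unique}
I_t>I_\infty\qquad\text{for all }t<G.
\end{equation}
\end{lemma}

\begin{proof}
On $\{S<\infty\}$, let $V=X^*\circ\sigma_S$ be the point of closest reach of the shifted path. By the strong Markov property and Lemma~\ref{l:after}, its law given $\F_S$ is $h(X_S,z)m(\dd z)$. In particular, $\norm V\ne I_S$ almost surely.

If $\norm V>I_S$, the radius stays strictly above its running infimum from time $S$ on, so $G\le S$. If $\norm V<I_S$, the original and shifted paths are both at their running infimum at the first passage below $I_S$, and the two running infima agree from then on. So $G=S+G\circ\sigma_S>S$ and $X^*=V$. The left-hand side of \eqref{key} is therefore
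\[
\P_x(A,\,S<\infty,\,\norm V<I_S,\,V\in\dd z),
\]
and conditioning on $\F_S$ gives \eqref{key}. We have also seen that $I_\infty<I_S$ almost surely on $\{S<G\}$. Letting $S$ run through the rationals gives \eqref{unique}.

By \eqref{key}, the inequality \eqref{super} holds for $m$-almost every $z$. Both sides vanish when $\norm z\ge\norm x$. On $\{\norm z<\norm x\}$ the right-hand side is continuous, and the left-hand side is lower semicontinuous by Fatou's lemma. The set where \eqref{super} fails is thus $m$-null and relatively open in the support of $m$, so it is empty.
\end{proof}

\subsection{Proof of Theorem \ref{t:cond}}\label{s:cond}

Let $\Q^z$ be a regular conditional law of $X$ under $\P_x$ given $X^*=z$, and \emph{define}
\begin{equation}\label{def}
\P^{\downarrow,z}_x:=\text{the law of }\kappa_GX\text{ under }\Q^z.
\end{equation}
For a fixed $t$, formula \eqref{doob} is essentially \eqref{key} with $S=t$. To get one null set that serves for all $t$, we apply \eqref{key} at the times $T_r$ instead.

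Let $\mathcal G_r=\sigma(\kappa_{T_r}X)\subset\F_{T_r}$. This $\sigma$-field is countably generated, and it contains $A\cap\{t<T_r\}$ whenever $A\in\F_t$. For $\nu_x$-almost every $z$, we have $z\in\h_0$, $h(x,z)>0$, and the following.
\begin{itemize}
\item[(a)] $\Q^z$-almost surely, $0<G<\infty$, $X_{G-}=z$, and $I_t>\norm z$ for $t<G$. Hence $T_r<G$ for $r>\norm z$, and $T_r\uparrow G$ as $r\downarrow\norm z$.
\item[(b)] $\P_x$-almost surely, $T_r\uparrow T_{\norm z}$ as $r\downarrow\norm z$.
\item[(c)] $h(x,z)\,\Q^z(A)=\E_x[M^z_{T_r};A]$ for all rational $r>\norm z$ and all $A\in\mathcal G_r$.
\end{itemize}
Indeed, (a) restates Lemma~\ref{l:path} and \eqref{unique}. Property (b) follows from Fubini's theorem, since the monotone map $r\mapsto T_r$ has countably many discontinuities and $\nu_x$ charges no sphere centred at the origin. For (c), note that $T_r<G$ on $\{\norm{X^*}<r\}$, and apply \eqref{key} with $S=T_r$ to a countable algebra generating $\mathcal G_r$. Fix such a $z$ and a rational $r>\norm z$. The path properties in the theorem are given by (a).

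\medskip\noindent\emph{The Doob transform.}
Let $t\ge0$. On $\{t<T_r\}$ we have $M^z_{T_r}=M^z_{T_r}\circ\sigma_t$ and $M^z_t=h(X_t,z)$. The Markov property and \eqref{super}, with starting point $X_t$, give
\[
\E_x[M^z_{T_r}\mid\F_t]\le M^z_{t\wedge T_r}.
\]
The left-hand side has mean $h(x,z)$ by (c), and the right-hand side has mean at most $h(x,z)$ by \eqref{super}. So they are equal almost surely. For $A\in\F_t$, (c) now gives
\[
h(x,z)\,\Q^z(A,\,t<T_r)=\E_x[h(X_t,z);\,A,\,t<T_r].
\]
Letting $r\downarrow\norm z$ and using (a) and (b), we obtain \eqref{doob}. Uniqueness holds because the events $A\cap\{t<\mathtt k\}$ form a $\pi$-system generating the $\sigma$-field of $\mathbb D$.

\medskip\noindent\emph{The limit of conditionings.}
Let $B_\varepsilon=\{w\in\h_0:\norm{w-z}<\varepsilon\}$, with $\varepsilon<r-\norm z$. Since $z\in\h_0$ and $h(x,z)>0$, we have $0<m(B_\varepsilon)<\infty$ for small $\varepsilon$. By \eqref{key}, the density of $\P_x(\,\cdot\mid X^*\in B_\varepsilon)$ with respect to $\P_x$ on $\F_{T_r}$ is
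\[
D_\varepsilon=\frac{\int_{B_\varepsilon}M^w_{T_r}\,m(\dd w)}{\int_{B_\varepsilon}h(x,w)\,m(\dd w)}.
\]
Lower semicontinuity gives $\liminf_{\varepsilon\to0}D_\varepsilon\ge D:=M^z_{T_r}/h(x,z)$, and $D$ has mean one by (c). As in Scheff\'e's lemma, dominated convergence yields
\[
\E_x|D-D_\varepsilon|=2\,\E_x[(D-D_\varepsilon)^+]\longrightarrow0.
\]
By (c), $\P_x(\,\cdot\mid X^*\in B_\varepsilon)$ therefore converges to $\Q^z$ on $\mathcal G_r$. Every event in \eqref{limit} belongs to $\mathcal G_r$ for some rational $r>\norm z$, so \eqref{limit} follows.\qed

\section{Proof of Theorem \ref{t:W}}\label{s:W}

The point $X^*$ is a function of $\kappa_GX$. By Lemma~\ref{l:after}, it has law $\nu_x$, and the left-hand side of \eqref{W} equals
\[
\E_x\big[\Phi(\kappa_GX)\,f(X^*)\,\E^\uparrow_{X^*}[\Psi]\big].
\]
By \eqref{def}, the law $\P^{\downarrow,z}_x$ characterised by \eqref{doob} is the conditional law of $\kappa_GX$ given $X^*=z$. Conditioning on $X^*$ thus gives \eqref{W}. Since $X$ is the concatenation of $\kappa_GX$ and $\sigma_GX$, the theorem follows.\qed

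\section{Two examples}\label{s:ex}

\subsection{Isotropic stable L\'evy processes}

Let $X$ be isotropic and $\alpha$-stable, with $d\ge2$ and $\alpha\in(0,2)$. Assumptions \ref{a1}--\ref{a3} hold; see \cite[Section 6]{KMR}. Take $\Xi$ to be surface measure, so that $m(\dd z)=\norm z^{-d}\dd z$. The law of $X^*$ found in \cite{KRS} then reads
\[
h(x,z)=c_{\alpha,d}\,\norm z^{d-\alpha}\,\frac{(\norm x^2-\norm z^2)^{\alpha/2}}{\norm{x-z}^d},\qquad0<\norm z<\norm x.
\]
So Assumption~\ref{a4} holds, and \eqref{doob} is the transform of \cite{KPS}. This density is unbounded as $z\to x$, which is why Assumption~\ref{a4} asks for continuity only on $y>0$.

\subsection{A modulator with transient states}

Let $\xi$ be a Brownian motion with drift $\mu>0$, and let $\Theta$ be an independent Markov chain on a finite set $\s$, with transition probabilities $p_t$. Take $\Xi$ to be counting measure. Williams' classical result gives
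\[
\mathtt u^-_\theta(y,\beta)=2\mu\,\e^{-2\mu y}\,\bE[p_{\tau_y}(\theta,\beta)],
\]
where $\tau_y$ is the time a Brownian motion with drift $-\mu$ takes to descend a distance $y$. This is continuous in $y$, so Theorem~\ref{t:W} applies to every such chain. If the chain has a transient state, it has no invariant law of full support, and the hypotheses of \cite{KMR} fail.

\end{document}
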